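\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bC}{\bar{\mathcal{C}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\be}{\mathbf{1}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ch}{ch}

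\begin{document}
\title{A non-semisimple Witt class via Hopf links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ostrik and Utiralova found a modular tensor category of type $G_2$ whose Witt class contains no
semisimple category. We give a short proof of their theorem which needs no computer. It rests on
the Hopf link invariants of one simple projective object.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{}
Two non-degenerate braided finite tensor categories $\B$ and $\D$ over $\BC$ are
\emph{Witt equivalent} if there is a braided equivalence
$\B\boxtimes\cZ(\A_1)\simeq\D\boxtimes\cZ(\A_2)$ for some finite tensor categories $\A_1,\A_2$.
For fusion categories this relation goes back to \cite{DMNO}. Laugwitz and Walton \cite{LW}
extended it and asked whether some class has no semisimple member; see also \cite{SY}.
Ostrik and Utiralova \cite{OU} found such a class. (In positive characteristic, examples with a
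single simple object have since been given in \cite{YWZ}.)

Their example starts from the quantum group of type $G_2$ at a parameter $q$ such that $q^2$ has
order $7$. By \cite{CEO}, the quotient of its category of tilting modules attached to the
subregular nilpotent orbit has an abelian envelope
$$\C=\C(G_2,G_2(a_1),7,q),$$
which is a finite ribbon category. We reprove the following three results, which are
Theorems 1.3(4), 1.4(4) and 1.5 of \cite{OU}.

\begin{theorem}\label{center}
The transparent objects of $\C$ form a symmetric category equivalent to $\Rep(S_3)$.
\end{theorem}

Let $\bC$ be the de-equivariantization of $\C$ by this subcategory. It is non-degenerate.

\begin{theorem}\label{aniso}
The only indecomposable commutative exact algebra in $\bC$ is $\be$. In other words, $\bC$ is
completely anisotropic.
\end{theorem}

\begin{theorem}\label{main}
No semisimple category lies in the Witt class of $\bC$.
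\end{theorem}

\subsection{}
The proof in \cite{OU} first finds the Cartan matrix of $\C$ from Soergel's character formula.
A computer is then used to multiply the $23$ indecomposable projectives, to find the
Frobenius--Perron dimensions of the simple objects and of $\C$, and to list the algebraic integers
that could be the dimension of a commutative exact algebra. A categorical form of Dade's theorem
handles algebras with nontrivial twist.

None of these steps occurs below. Let $X$ be the image in $\bC$ of the $7$-dimensional
representation. It is simple and projective, and no other simple object has the same twist.
The Hopf link with $X$ computes a Galois conjugate of $\FP$, so it is nonzero on every nonzero
algebra $A$. For commutative $A$, a general lemma on ribbon categories (Lemma \ref{key}) then
makes a nonzero multiple of $X$ into an $A$-module. If $A$ is simple, this places $A$ inside the
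injective hull of $\be$ and bounds its dimension, and only $A=\be$ survives.

No result of \cite{OU} is used as an input. We do not recover the description of the blocks, the
value of $\FP(\C)$, or the Chevalley property obtained there.

\subsection{}
Several ideas are borrowed. In a semisimple modular category it is well known that $\FP$ is given
by a column of the $S$-matrix, and Gannon \cite{Ga} studied the Galois action on this column.
Gainutdinov and Runkel \cite{GR} used open Hopf links to find simple projective objects in the
non-semisimple case. Lemma \ref{key} is a substitute, for algebras that need not be separable, for
the projector onto local modules of \cite{KO, FFRS}. Splitting an algebra by the eigenvalues of its
twist comes from \cite[Lemma 5.10]{OU}. The passage from Theorem \ref{aniso} to Theorem \ref{main}
is not new in substance: it condenses the proofs of \cite[Theorem 5.13]{OU} and
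\cite[Theorem 5.13]{DMNO} into one argument. See \cite{DS} for related results on Witt equivalence.

\section{Category $\C(G_2,G_2(a_1),7,q)$}
\subsection{Notations}
In a ribbon category, $c$ is the braiding, $b_{U,V}=c_{V,U}c_{U,V}$ is the double braiding and
$\theta$ is the twist, so that $\theta_{U\otimes V}=b_{U,V}(\theta_U\otimes\theta_V)$. An object
\emph{has twist} $t$ if $t$ is the only eigenvalue of $\theta$ on it. There are no nonzero
morphisms between objects with different twists. We write $\Tr_U$ for the partial trace over a
leftmost tensor factor $U$. The \emph{open Hopf link} $\sigma_U$ is the endomorphism of the
identity functor with components $\Tr_U(b_{U,V})\in\End(V)$. It acts on a simple object $S$ by a
scalar, which we call $h_S(U)$. Recall that in a finite tensor category the projective objects are
injective and form a tensor ideal.

Put $\zeta=q^2$ and $t_j=\zeta^j+\zeta^{-j}$. Let $\Lambda$ be the weight lattice of $G_2$, with
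$\langle\omega_1,\omega_1\rangle=2$, $\langle\omega_1,\omega_2\rangle=3$,
$\langle\omega_2,\omega_2\rangle=6$. We write $(x,y)$ for the weight $\lambda$ with
$\lambda+\rho=x\omega_1+y\omega_2$. Thus $0=(1,1)$ and $\omega_1=(2,1)$. The character
$\chi_\lambda$ is defined by Weyl's formula for every $\lambda\in\Lambda$. The weights of
$\chi_{\omega_1}$ are zero and the six short roots. Adding a short root changes $(x,y)$ by
$\pm(1,0)$, $\pm(-1,1)$ or $\pm(2,-1)$.

The affine Weyl group $\tilde W=W\ltimes7\Lambda$ acts by the dot-action. It is generated by the
reflections $s_0,s_1,s_2$ in the lines $2x+3y=7$, $x=0$, $y=0$, which bound the closed
fundamental alcove $C$.

\subsection{Tilting modules}\label{tilting}
Let $\T$ be the ribbon category of tilting modules and let $T(\lambda)$ be its indecomposable
object with highest weight $\lambda$. We use three standard facts.

(1) The character of $T(\lambda)$ is $\chi_\lambda$ plus a sum of characters $\chi_{\lambda'}$
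with $\lambda'<\lambda$ dominant and $\lambda'\in\tilde W\cdot\lambda$, see \cite[\S3]{AP}. So
tilting modules are determined by their characters, and in type $G_2$ they are self-dual.

(2) Let $\lambda=(x,y)$ and $T\in\T$. Each of $\theta$ and $\sigma_T$ has one eigenvalue on
$T(\lambda)$. It is found on the highest weight vector, as in \cite[\S3.3]{BK}:
$$\theta_\lambda=q^{\langle\lambda,\lambda+2\rho\rangle}=\zeta^{x^2+3xy+3y^2},\qquad
h_\lambda(T)=\sum_{\nu\in\Lambda}\dim(T_\nu)\,\zeta^{\langle\nu,\lambda+\rho\rangle}.$$
These expressions are constant on $\tilde W$-orbits.

(3) Let $\mu\in C$ lie on exactly one wall, with reflection $s$. The translation functors onto and
out of this wall preserve $\T$. On characters they act by
$\chi_{v\cdot0}\mapsto\chi_{v\cdot\mu}$ and
$\chi_{v\cdot\mu}\mapsto\chi_{v\cdot0}+\chi_{vs\cdot0}$. If $v\cdot\mu$ is dominant and $vs<v$,
then the second functor sends $T(v\cdot\mu)$ to $T(v\cdot0)$. See \cite[\S7]{So} and
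\cite[II.E.11]{J}; the linkage principle on which this rests holds for both possible orders of
$q$ by \cite[\S3]{AP}.

Put $X=T(\omega_1)$. By (1) we have $\ch X=\chi_{\omega_1}$, so
$h_{(x,y)}(X)=1+t_x+t_{x+3y}+t_{2x+3y}$. The alcove $C$ contains eight weights:
\begin{equation}\label{table}
\begin{array}{|c|c|c|c|}
\hline
\mu&\text{walls}&\theta_\mu&h_\mu(X)\\
\hline
(1,1)&\text{none}&1&0\\
(2,1)&s_0&\zeta^6&3+2t_2\\
(0,1)&s_1&\zeta^3&3+2t_3\\
(0,2)&s_1&\zeta^5&3+2t_1\\
(1,0)&s_2&\zeta&1+2t_1+t_2\\
(2,0)&s_2&\zeta^4&1+2t_2+t_3\\
(3,0)&s_2&\zeta^2&1+2t_3+t_1\\
(0,0)&s_1,s_2&1&7\\
\hline
\end{array}
\end{equation}
In particular $\dim X=h_0(X)=0$. There are nine dominant weights $\lambda\le4\omega_1$:
\begin{equation}\label{small}
\begin{array}{|c|c|c|c|c|c|c|c|c|c|}
\hline
\lambda&0&\omega_1&\omega_2&2\omega_1&\omega_1+\omega_2&3\omega_1&2\omega_2&2\omega_1+\omega_2&4\omega_1\\
\hline
\theta_\lambda&1&\zeta^6&\zeta^5&1&1&\zeta^3&\zeta^2&\zeta^4&\zeta\\
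\hline
\end{array}
\end{equation}
Each value $\theta_\lambda\ne1$ occurs once here, so $\ch T(\lambda)=\chi_\lambda$ for those six
weights. Put
$$Y=T(\omega_2),\qquad P=T(2\omega_1)=T(s_0\cdot0),\qquad
P'=T(\omega_1+\omega_2)=T(s_0s_1\cdot0).$$
Applying (3) to $\omega_1=s_0\cdot(2,1)$ and to $\omega_2=s_0s_1\cdot(0,2)$ gives
$\ch P=\chi_{2\omega_1}+\chi_0$ and $\ch P'=\chi_{\omega_1+\omega_2}+\chi_{2\omega_1}$.
The classical decompositions of $7\otimes7$, $7\otimes14$, $14\otimes14$ and $7\otimes27$ now give
\begin{equation}\label{products}
\begin{aligned}
X\otimes X&\simeq P\oplus X\oplus Y,\\
X\otimes Y&\simeq P'\oplus X,\\
Y\otimes Y&\simeq P\oplus Y\oplus T(3\omega_1)\oplus T(2\omega_2),\\
X\otimes P&\simeq P'\oplus X^{\oplus2}\oplus Y\oplus T(3\omega_1).
\end{aligned}
\end{equation}
By the first line and a comparison of highest weights, every $T(\lambda)$ is a summand of a tensor
power of $X$.

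\subsection{The subregular cell}
The subregular cell $A_{sr}\subset\tilde W$ consists of the elements that have a unique reduced
expression and begin with $s_0$, see \cite[\S3]{L}. These are the seven nonempty initial subwords
of $s_0s_1s_2s_1s_2s_1s_0$, together with $s_0s_1s_2s_1s_0$. Each has one right descent, namely
its last letter, and exactly three of them end with $s_0$.

Let $\Pi$ be the set of dominant weights $\lambda$ such that the longest $v$ with
$\lambda\in v\cdot C$ lies in $A_{sr}$. So $\Pi$ consists of the weights $v\cdot\mu$, where
$v\in A_{sr}$ and the weight $\mu\in C$ is either $0$ or lies on just the wall given by the last
letter of $v$. In particular $\omega_1,\omega_2,2\omega_1,\omega_1+\omega_2\in\Pi$, and $\Pi$ does
not meet the orbit of $(0,0)$.

We need only the following from the construction of $\C$, for which see
\cite[Theorems 2.4.1 and 5.4.1]{CEO} and \cite{BEO}. There is a ribbon functor $\T\to\C$. The
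images of the $T(\lambda)$ with $\lambda\in\Pi$ are pairwise non-isomorphic, and they are all the
indecomposable projectives of $\C$. The remaining $T(\lambda)$ with $\lambda\ne0$ go to zero.
We use the same symbol for a tilting module and for its image.

\begin{lemma}\label{descent}
Let $w\in A_{sr}$ end with $s_0$ and let $\lambda\in\Pi$. In $\C$, the part of
$X\otimes T(\lambda)$ with twist $1$ is $T(w\cdot0)$ if $\lambda=w\cdot\omega_1$. For any other
$\lambda$ it has no summand $T(w\cdot0)$.
\end{lemma}

\begin{proof}
By \eqref{table}, this part is the image of the summand $Q$ of $X\otimes T(\lambda)\in\T$ that
belongs to the orbit $\tilde W\cdot0$. For $u\in\tilde W$ and $\mu\in C$, Brauer's formula says
$\chi_{\omega_1}\chi_{u\cdot\mu}=\sum_\nu\chi_{u\cdot(\mu+\nu)}$, where $\nu$ runs over the weights
of $X$. A weight $(x,y)\not\equiv(0,0)\pmod 7$ lies in $\tilde W\cdot0$ exactly when $7$ divides
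$x^2+3xy+3y^2$. So the weights $\mu+\nu$ in this orbit are
$$
\begin{array}{ll}
0\text{ and }s_0\cdot0=(3,1)&\text{for }\mu=(2,1),\\
0\text{ and }s_1\cdot0=(-1,2)&\text{for }\mu=(0,1),\ (0,2),\ (1,1),\\
0\text{ and }s_2\cdot0=(4,-1)&\text{for }\mu=(2,0),\ (3,0),
\end{array}
$$
and there are none for $\mu=(1,0)$.

Write $\lambda=v\cdot\mu$ as in the description of $\Pi$ and compare with \ref{tilting}(3).
If $\mu$ lies on a wall, then $Q\simeq T(v\cdot0)$, except that $Q=0$ for $\mu=(1,0)$. Here $v=w$
forces $\mu=\omega_1$, the only weight on the $s_0$-wall. If $\mu=0$, then $Q$ has the same
character as the translate of $T(\lambda)$ onto the $s_1$-wall and back. So $Q$ is a sum of modules
$T(u\cdot0)$ with $us_1<u$, and such $u$ is neither $w$ nor the identity.
\end{proof}

\subsection{Proof of Theorem \ref{center}}\label{proofcenter}
For each of the three elements $w\in A_{sr}$ ending with $s_0$, let $N_w$ be the head of
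$T(w\cdot0)$ in $\C$. It has twist $1$. By Lemma \ref{descent}, for $\lambda\in\Pi$ the space
$$\Hom(T(\lambda),X\otimes N_w)=\Hom(X\otimes T(\lambda),N_w)$$
is one-dimensional if $\lambda=w\cdot\omega_1$ and is zero otherwise. Hence $X\otimes N_w$ is
simple, with projective cover $T(w\cdot\omega_1)$. It is also projective, because $X$ is. Therefore
\begin{equation}\label{XN}
X\otimes N_w\simeq T(w\cdot\omega_1)\ \text{ is simple and projective.}
\end{equation}
By \eqref{table}, every object of $\C$ with twist $\zeta^6$ is a direct sum of copies of these
three objects.

The twist acts by the scalar $\zeta^6$ on both $X$ and $X\otimes N_w$, and by $1$ on $N_w$. So
$b_{X,N_w}$ is the identity. Every object of $\C$ is a quotient of a sum of tensor powers of $X$,
hence $N_w$ is transparent.

Conversely, let $N$ be simple and transparent. The twist of $N\otimes N^*$ is $\theta_N^2$, and
this object contains $\be$, so $\theta_N^2=1$. Since also $\theta_N^7=1$, we get $\theta_N=1$. Thus
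$X\otimes N$ has twist $\zeta^6$, and for some $w$ we have, by Lemma \ref{descent},
$$0\ne\Hom(T(w\cdot\omega_1),X\otimes N)=\Hom(T(w\cdot0),N).$$
So $N\simeq N_w$.

The M\"uger center therefore has exactly three simple objects. By Deligne's theorem
(\cite{De}, \cite[9.11]{EGNO}) it has the form $\Rep(G\ltimes V,z)$. Here $G$ is a finite group,
$z\in G$ is central with $z^2=1$, and $V$ is an odd $G$-module on which $z$ acts by $-1$. The simple
objects are the irreducible representations of $G$. A group with three conjugacy classes is
$\Z/3$ or $S_3$, and neither has a central involution. So $z=1$ and $V=0$. Finally, the three
objects \eqref{XN} are self-dual and distinct, so each $N_w$ is self-dual and $G=S_3$. \qed

\section{Category $\bar\C(G_2,G_2(a_1),7,q)$}
\subsection{De-equivariantization}
Let $R\in\Rep(S_3)\subset\C$ be the algebra of functions on $S_3$. Then $\bC$ is the category of
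$R$-modules in $\C$, see \cite{Br}. It is a finite ribbon category, since $\theta_R$ is the
identity. The free module functor $\Phi:\C\to\bC$ is a ribbon functor and preserves projectives.
As $R$ is separable, every module $U$ is a summand of $\Phi(U)$. A transparent object of $\bC$
centralizes all free modules, so it is transparent in $\C$. It is then an $R$-module in
$\Rep(S_3)$, that is, a multiple of $R$. Thus $\bC$ is non-degenerate.

From now on $X,Y,P,P'$ denote objects of $\bC$. They are projective and self-dual, and they satisfy
\eqref{products}.

\begin{lemma}\label{alone}
The object $X\in\bC$ is simple, and every object of $\bC$ with twist $\zeta^6$ is a direct sum of
copies of $X$.
\end{lemma}

\begin{proof}
The simple objects \eqref{XN} are distinct, so $\End_{\bC}(X)=\Hom_\C(X,X\otimes R)=\BC$. Let
$U\in\bC$ have twist $\zeta^6$. As an object of $\C$ it is a sum of objects $X\otimes N_w$, and each
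$\Phi(N_w)$ is a multiple of $\be$. So $\Phi(U)$ is a multiple of $X$, and so is its summand $U$.
Applied to the subobjects of $X$, this shows that $X$ is simple.
\end{proof}

\subsection{The injective hull of the unit object}
\begin{lemma}\label{hull}
The object $P$ is the injective hull of $\be$ in $\bC$, and $\dim\End(P)=2$. Every subobject
$U\subset P$ other than $0$ and $\be$ satisfies $\FP(U)\ge\FP(P)-1$.
\end{lemma}

\begin{proof}
Using \eqref{products} and discarding summands with the wrong twist, we find in turn
\begin{align*}
\Hom(P,\be)&=\Hom(X\otimes X,\be)=\BC,\\
\End(Y)&=\Hom(Y\otimes Y,\be)=\Hom(P,\be)=\BC,\\
\End(P)&=\Hom(P,X\otimes X)=\Hom(X\otimes P,X)=\BC^2,\\
\Hom(P,P')&=\Hom(P,X\otimes Y)=\Hom(X\otimes P,Y)=\End(Y)=\BC.
\end{align*}
Evaluation and coevaluation for $X$ give a nonzero endomorphism $P\to\be\to P$. Its square is zero
because $\dim X=0$. Hence $\End(P)$ is local, and $P$ is both the projective cover and the injective
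hull of $\be$. The multiplicity of $\be$ in $P$ is $\dim\End(P)=2$.

Let $K\not\simeq\be$ be a composition factor of $P$. Then $X\otimes K$ is a projective subquotient
of $X\otimes P$, hence a direct summand. By adjunction $K$ embeds in $X\otimes X\otimes P$, which is
a summand of $X^{\otimes4}$. By \eqref{small}, the part of $X^{\otimes4}$ with twist $1$ is a sum of
copies of $\be$, $P$ and $P'$. So $K$ embeds in $P'$. Since $\Hom(-,P')$ is exact and
$\Hom(P,P')=\BC$, there is at most one such factor, counted with multiplicity.

Thus $P$ has length at most three, with head and socle $\be$. Any subobject other than $0$ and
$\be$ is $P$ or its radical.
\end{proof}

\subsection{Frobenius--Perron dimensions}
In a non-degenerate finite ribbon category, $[U]\mapsto\sigma_U$ is an injective algebra
homomorphism $\BC\otimes\Gr\to\End(\Id)$, where $\Gr$ is the Grothendieck ring. This is a
consequence of Shimizu's results \cite{Sh1, Sh2}; see \cite[\S2]{GR}. The algebra $\End(\Id)$ is
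commutative and finite dimensional, so every character of a subalgebra extends to it. Its own
characters are given by its action on the simple objects. Hence \emph{every ring homomorphism
$\Gr(\bC)\to\BC$ equals $h_S$ for some simple $S$.}

Fix an automorphism $\gamma$ of $\BC$ with $\gamma(\zeta^2)=e^{2\pi i/7}$.

\begin{lemma}\label{fp}
We have $\FP=\gamma\circ h_X$ on $\Gr(\bC)$. In particular $h_X(U)\ne0$ for all $U\ne0$. Moreover
$\FP(P)-1>2\FP(X)$.
\end{lemma}

\begin{proof}
Choose a simple $S$ with $\gamma^{-1}\circ\FP=h_S$. As $\gamma\circ h_X$ is a ring homomorphism,
its value at $X$ is an eigenvalue of multiplication by $[X]$. Therefore
$$\gamma(h_S(X))=\FP(X)\ge\gamma(h_X(X))=\gamma(3+2t_2)=3+4\cos(2\pi/7).$$
Now $S$ is a quotient of some $T(\lambda)$ with $\lambda\in\Pi$, so its twist and $h_S(X)$ appear in
one of the first seven rows of \eqref{table}. Since $\gamma(t_1),\gamma(t_3)<\gamma(t_2)<2$, the
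inequality holds only in the row $(2,1)$. So $S$ has twist $\zeta^6$, and $S\simeq X$ by
Lemma \ref{alone}.

The positive roots pair with $\omega_1+\rho$ to give $2,5,7,3,9,12$. Hence
$h_X(Y)=4+4t_2+t_4$, and
$$\FP(X)=3+4\cos\tfrac{2\pi}7\approx5.49,\qquad
\FP(Y)=4+8\cos\tfrac{2\pi}7+2\cos\tfrac{4\pi}7\approx8.54.$$
The first line of \eqref{products} gives $\FP(P)>5.4\cdot4.4-8.6>15$, whereas $2\FP(X)<11$.
\end{proof}

\section{Commutative algebras and Witt equivalence}
\subsection{Simple algebras}\label{simple}
A nonzero algebra is \emph{simple} if it has no ideals besides $0$ and itself. By
\cite[Theorem 7.1]{CSZ}, the simple algebras in a finite tensor category are precisely the
indecomposable exact ones. Let $\M$ be a braided finite tensor category. We use the following
facts.

(a) Let $A\in\M$ be commutative and simple. Then $\Hom(\be,A)=\BC$, and the $A$-modules form a
finite tensor category $\M_A$ with
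$$\FP(\M_A)=\frac{\FP(\M)}{\FP(A)},\qquad \FP_{\M_A}(M)=\frac{\FP_\M(M)}{\FP(A)}.$$
In particular $\FP_\M(M)\ge\FP(A)$ for every nonzero module $M$. The free module functor is central.
The local modules form a braided finite tensor category $\M_A^{loc}$, which has dimension
$\FP(\M)/\FP(A)^2$ when $\M$ is non-degenerate. See \cite[\S5]{SY} and \cite[Lemma 6.2.4]{EGNO}.

(b) Let $\M\to\N$ be a central tensor functor to a finite tensor category, with right adjoint $I$.
Then $I(\be)$ is a commutative simple algebra, and the functor is an embedding if $I(\be)=\be$, see
\cite[Proposition 6.6]{SY}. For the forgetful functor $\cZ(\N)\to\N$ we denote this algebra by
$L_\N$. We have $\FP(L_\N)=\FP(\N)$ and $\FP(\cZ(\N))=\FP(\N)^2$, see \cite[7.16]{EGNO}.

(c) If $\N_1\to\N_2$ is an embedding of finite tensor categories, then $\FP(\N_1)\le\FP(\N_2)$, with
equality only for an equivalence \cite[Proposition 6.3.3]{EGNO}.

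\subsection{Modules with scalar twist}
The next lemma holds in any ribbon tensor category. It assumes nothing about exactness or about the
twist of $A$.

\begin{lemma}\label{key}
Let $A$ be a commutative algebra and let $S$ be a simple object with $h_S(A)\ne0$. Then the
$A$-module $A\otimes S$ has a nonzero quotient module on which the twist acts by the scalar
$\theta_S$.
\end{lemma}

\begin{proof}
Let $m$ be the multiplication of $A$ and write $c=c_{A,A}$, so that $mc=m$. Put $V=A\otimes S$, with
action $a=m\otimes1_S:A\otimes V\to V$, and put $b=b_{A,S}\in\End(V)$. Define
$$\tau=\Tr_A(ba):V\to S,\qquad f=\tau a:A\otimes V\to S.$$
The composite of $\tau$ with the unit $S\to A\otimes S$ is $h_S(A)$, so $\tau\ne0$. We claim that
\begin{equation}\label{claim}
f\,(1\otimes\theta_V)=\theta_S\,f.
\end{equation}
Granting this, $\tau$ vanishes on the submodule generated by the image of $\theta_V-\theta_S$. This
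submodule is therefore proper, and the quotient by it has the required property.

To prove \eqref{claim} we slide a multiplication vertex once around the closed $A$-strand. In
formulas, every $g:A\otimes V\to V$ satisfies
\begin{equation}\label{slide}
\Tr_A\bigl(a\,(1\otimes g)(c\otimes1_V)\bigr)
=\Tr_A\bigl(g\,(m\otimes1_V)\bigr)\,(\theta_A\otimes1_V).
\end{equation}
Indeed, by cyclicity of the partial trace, the left side is the trace over $A\otimes A$ of
$(1\otimes g)\bigl(c(m\otimes1)\otimes1_V\bigr)$. We have
$c(m\otimes1)=(1\otimes m)(c\otimes1)(1\otimes c)$ and $\Tr_A(c)=\theta_A$. So tracing out the first
factor turns $c(m\otimes1)$ into $m(\theta_A\otimes1)c=m(1\otimes\theta_A)$, which gives
\eqref{slide}.

Take $g=ba$. By associativity the right side of \eqref{slide} is $f(\theta_A\otimes1)$. For the left
side, note that $(b_{A,A}\otimes1)\,b_{A\otimes A,S}=(1\otimes b)\,b_{A,V}$, as both are the full
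twist on three strands. Composing with $a$ gives $ba=a(1\otimes b)\,b_{A,V}$. Also
$b_{A,A\otimes V}=(c\otimes1)(1\otimes b_{A,V})(c\otimes1)$. Hence
\begin{align*}
a\,(1\otimes ba)(c\otimes1)
&=ba\,b_{A,V}^{-1}\,(1\otimes a)(c\otimes1)\\
&=ba\,(1\otimes a)\,b_{A,A\otimes V}^{-1}\,(c\otimes1)\\
&=ba\,(1\otimes a)(c^{-1}\otimes1)(1\otimes b_{A,V}^{-1})\\
&=ba\,(1\otimes a)(1\otimes b_{A,V}^{-1}),
\end{align*}
where the last step uses associativity and commutativity. So the left side of \eqref{slide} is
$f\,b_{A,V}^{-1}$. We conclude that $f\,b_{A,V}(\theta_A\otimes1)=f$. By naturality of the twist,
$$\theta_Sf=f\,\theta_{A\otimes V}=f\,b_{A,V}(\theta_A\otimes\theta_V)=f\,(1\otimes\theta_V).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{aniso}}
Let $A\in\bC$ be commutative and simple. By Lemma \ref{fp} we have $h_X(A)\ne0$. Lemmas \ref{key}
and \ref{alone} then give a quotient module $M$ of $A\otimes X$ whose underlying object is
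$X^{\oplus k}$ with $k\ge1$. The action defines an algebra homomorphism
$$A\longrightarrow M\otimes M^*\simeq(P\oplus X\oplus Y)^{\oplus k^2},$$
which is injective because $A$ is simple. In particular $\theta_A$ has at most three eigenvalues.

Since $A$ is commutative, $\theta_A$ is an algebra automorphism. Let $U\subset A$ be a simple
subobject with twist $t$. The ideal $AU$ equals $A$, so all powers $U^n\subset A$ are nonzero, and
$U^n$ has twist $t^n$. If $t\ne1$, this produces seven eigenvalues. So $t=1$, and it follows that
$A$ has twist $1$ and embeds in $P^{\oplus k^2}$.

The socle of $A$ is thus a multiple of $\be$, and it equals $\be$ by \ref{simple}(a). Hence $A$
embeds in $P$. As $P$ is injective,
$$k\le\dim\Hom(A\otimes X,X)=\dim\Hom(A,P)\le\dim\End(P)=2.$$
By \ref{simple}(a) and Lemma \ref{fp},
$$\FP(A)\le\FP(M)\le2\FP(X)<\FP(P)-1.$$
Lemma \ref{hull} now forces $A=\be$. \qed

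\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{hull}, $\bC$ is not semisimple. So Theorem \ref{main} follows from Theorem \ref{aniso}
and the next statement.

\begin{proposition}[cf.\ {\cite[\S5]{OU}}]
Let $\B$ be a completely anisotropic non-degenerate braided finite tensor category. If $\B$ is Witt
equivalent to a semisimple category $\D$, then $\B$ is semisimple.
\end{proposition}

\begin{proof}
Every non-degenerate braided fusion category is Witt equivalent to a completely anisotropic fusion
category \cite[Theorem 5.13]{DMNO}. (In a fusion category over $\BC$, exact algebras are separable,
so the two notions of anisotropy agree.) We may therefore assume that $\D$ is completely
anisotropic.

Put $\E=\B\boxtimes\D^{rev}$. Multiply the given equivalence
$\B\boxtimes\cZ(\A_1)\simeq\D\boxtimes\cZ(\A_2)$ by $\D^{rev}$ and use
$\D\boxtimes\D^{rev}\simeq\cZ(\D)$. We obtain
$$\E\boxtimes\cZ(\A_1)\simeq\cZ(\A),\qquad\text{where }\A=\D\boxtimes\A_2.$$
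Let $B=\be\boxtimes L_{\A_1}$, a commutative simple algebra in $\cZ(\A)$. The free module functor
$\E\to\cZ(\A)_B^{loc}$ is braided. It is an embedding, because $\Hom(\be,L_{\A_1})=\BC$. The two
categories have equal dimensions by \ref{simple}(a),(b), so it is an equivalence.

Let $F:\cZ(\A)\to\A$ be the forgetful functor. Following \cite[Theorem 5.13]{OU}, choose a simple
quotient $\Delta$ of the algebra $F(B)$. It is exact, so the $\Delta$-bimodules in $\A$ form a finite
tensor category $\N$. There is a braided equivalence $\cZ(\A)\simeq\cZ(\N)$ under which the forgetful
functor to $\N$ becomes $U\mapsto F(U)\otimes\Delta$, see \cite{Sc} and \cite[7.16]{EGNO}. Consider
the multiplication $F(B)\otimes\Delta\to\Delta$. It is a morphism of bimodules, because $B$ is
commutative in $\cZ(\A)$ and $F(B)\to\Delta$ is onto. It is also a homomorphism of algebras in $\N$,
with target the unit object. By adjunction it gives an algebra homomorphism $B\to L_\N$.

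This makes $L_\N$ a commutative algebra in $\cZ(\A)_B^{loc}\simeq\E$, which we call $L$. It is
simple, since its ideals are ideals of $L_\N$. From
$\FP(\N)^2=\FP(\cZ(\A))=\FP(\E)\FP(\A_1)^2$ we get
$$\FP_\E(L)=\frac{\FP(\N)}{\FP(\A_1)}=\sqrt{\FP(\E)},\qquad
\FP(\E_L)=\sqrt{\FP(\B)\FP(\D)}.$$
The free module functor $\E\to\E_L$ restricts to central functors on $\B$ and on $\D^{rev}$. Both are
embeddings, by \ref{simple}(b) and complete anisotropy. So neither $\FP(\B)$ nor $\FP(\D)$ exceeds
their geometric mean. The three dimensions are therefore equal, and both embeddings are equivalences
by \ref{simple}(c). Hence $\B$ is semisimple.
\end{proof}

\section{A question}
Let $l$ be the order of $q^2$. The assumption $l=7$ made $T(\omega_1)$ projective and let the twist
separate the orbits that meet $\Pi$. Lemma \ref{key} needs neither property, which suggests the
following.

\begin{question}
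Can Lemma \ref{key} be used to find the commutative exact algebras in the categories
$\C(G_2,G_2(a_1),l,q)$ of \cite{OU} for $l>7$?
\end{question}

\end{document}
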